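\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{quest}{Question}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\title{Cardinal Invariants Associated with Families of Null Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
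\begin{document}

\begin{abstract}
Call a family of subsets of a Euclidean space foliated if there are countably many Borel maps with null fibres such that each member of the family is covered by countably many of these fibres. Fewer than $\non(\cN)$ members of a foliated family always have null union. It is shown that there is a model of $\non(\cN)=\aleph_2$ in which every other family of analytic sets has $\aleph_1$ members whose union is not null. This decides Komj\'ath's question, originally asked about lines, for all analytic families at once. A dual model shows that the same families form the dividing line for $\cov(\cN)$. For example, it is consistent that all sets of size $\aleph_1$ are null while every perfect set in the plane has $\aleph_1$ congruent copies whose union is not null.
\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda$ be a non-zero, $\sigma$-finite, atomless Borel measure on a Polish space $Y$, such as Lebesgue measure on $\RR^d$. A Borel map from $Y$ to a Polish space will be called a {\em foliation} if all of its fibres are null, and the fibres will be called its {\em leaves}. A family $\cK$ of subsets of $Y$ is {\em foliated} if there is a countable set $\Phi$ of foliations such that each $K\in\cK$ is covered by countably many leaves of members of $\Phi$. The vertical lines in the plane form a foliated family. So do the countable sets, and so do the subsets of a fixed null set. An {\em analytic family} is the family of sections of an analytic subset of $X\times Y$, where $X$ is Polish. As usual, $\non(\cN)$ is the least size of a non-null set of reals and $\cov(\cN)$ is the least number of null sets covering the reals. For background consult \cite{BJ} and \cite{Ke}.

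When $\cK$ consists of the lines in the plane, the following question is due to Komj\'ath.

\begin{quest}\label{Kom}
If all sets of size $\aleph_1$ are null, must any $\aleph_1$ members of $\cK$ have null union?
\end{quest}

This question led Stepr\=ans \cite{St1} to construct a partial order which makes the ground model reals null but preserves their $r$-Hausdorff capacity. He conjectured that the two corresponding uniformity invariants can differ. Shelah and Stepr\=ans \cite{SS} proved that they can and gave a negative answer for lines. Stepr\=ans \cite{St2} then treated planes in $\RR^3$ and some other geometric objects by means of maximal inequalities from harmonic analysis. The covering numbers of Lebesgue and Hausdorff measure were separated by Elekes and Stepr\=ans \cite{ES}. Goto simplified the separation of the uniformities \cite{Go1}, and has recently shown that the invariants of $r$-dimensional Hausdorff measure do not depend on $r\in(0,1)$ \cite{Go2}. All of these results concern particular families or measures. They leave open what it is about a family that determines the answer to Question~\ref{Kom}.

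The answer is easily seen to be positive for foliated families. It will be shown that there is no other reason for it to be positive, and that the same is true of the dual question. More precisely, each of the following is consistent (Theorems~\ref{A} and~\ref{B}).
\begin{itemize}
\item[(A)] {\em $\non(\cN)=\aleph_2$, and every family of analytic sets which is not foliated has a subfamily of size at most $\aleph_1$ whose union is not null.}
\item[(B)] {\em $\cov(\cN)=\aleph_1$, and for every analytic family which is not foliated and any $\aleph_1$ null sets, some member of the family is not covered by countably many of these null sets.}
\end{itemize}
No definability is required of the family in (A). It follows that an analytic family is foliated if and only if, in every generic extension, fewer than $\non(\cN)$ of its members have null union. This is in turn equivalent to the dual assertion about $\cov(\cN)$ (Corollary~\ref{equiv}). The same criterion decides when sets of size less than $\non(\cN)$ must be null for a capacity which is alternating of infinite order (Corollary~\ref{cap}).

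The criterion is usually easy to check. In the model for (A), every uncountable analytic subset of the plane, however thin, has $\aleph_1$ congruent copies with non-null union. There are also $\aleph_1$ translates of the middle thirds Cantor set with non-null union. A connected real analytic submanifold of $\RR^d$ has $\aleph_1$ such translates exactly when it does not lie in a hyperplane. The separation theorems mentioned above are recovered as special cases.

The partial order used for (A) belongs to the class of superperfect tree forcings studied in \cite{St1}. The use of random unions of intervals, and the separate treatment of fibres of positive measure, also come from that paper. The difference is that the objects preserved here are measures which vanish on leaves, rather than points, and this allows one partial order to serve for all families. The main step is Theorem~\ref{key}, which extracts foliations from an arbitrary sequence of functions. It uses the low degree influences familiar from the analysis of Boolean functions \cite{OD}, and weak limits as in Pawlikowski's work on Laver forcing \cite{Pa}. The proof of (B) combines Theorem~\ref{key} with a variant of Fuglede's modulus \cite{Fu}, in the spirit of Zapletal's treatment of capacities \cite{Za}.

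By the isomorphism theorem for measures \cite[17.41]{Ke} it will be assumed, except in the examples, that $Y=2^\omega$, that $\lambda$ is the coin tossing measure and that foliations take values in $2^\omega$. The letter $\kappa$ always denotes a Borel probability measure on $2^\omega$, and the space of such measures carries the weak topology. The letter $N$ always denotes a countable elementary submodel of a large $H(\chi)$ which contains the partial order under discussion. For $s\subseteq2^\omega$ let $s\res M=\{z\res M:z\in s\}$.

\section{Foliations and Diffuse Measures}

This section records the easy direction of the characterization and then restates the other direction in terms of measures.

\begin{lemma}\label{easy}
If $\cK$ is foliated then fewer than $\non(\cN)$ members of $\cK$ have null union, and there are $\cov(\cN)$ null sets such that each member of $\cK$ is covered by countably many of them.
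\end{lemma}
\begin{proof}
If $\varphi$ is a foliation then the image of $\lambda$ under $\varphi$ is atomless, so its null ideal is isomorphic to $\cN$. Hence fewer than $\non(\cN)$ leaves of $\varphi$ have null union, and there are $\cov(\cN)$ null sets such that each leaf of $\varphi$ lies in one of them.
\end{proof}

\begin{defin}
Let $\Phi$ be a set of foliations. A measure $\kappa$ is {\em $\Phi$-diffuse} if it vanishes on every leaf of every member of $\Phi$. It is {\em $N$-diffuse} if this holds for the foliations belonging to $N$. A set of measures is {\em small} if there is a countable $\Phi$ such that none of its members is $\Phi$-diffuse. For a family $\cK$ of analytic sets let
$$\cD(\cK)=\{\kappa:\kappa(K)=1\text{ for some }K\in\cK\}.$$
\end{defin}

The small sets form a $\sigma$-ideal. If $Z$ is a Borel null set, then a map which is constant on $Z$ and the identity elsewhere is a foliation. So, by adding one foliation to $\Phi$, it can always be arranged that $\Phi$-diffuse measures vanish on $Z$.

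\begin{lemma}\label{perf}
A family $\cK$ of analytic sets is foliated if and only if $\cD(\cK)$ is small.
\end{lemma}
\begin{proof}
Let $\Phi\neq\emptyset$ be countable. A set covered by countably many leaves of members of $\Phi$ carries no $\Phi$-diffuse measure. It suffices to prove the converse for an analytic set $K$, so suppose that $K$ has no such cover.

Choose a Polish space $X$ and a continuous surjection $\pi:X\to K$. After refining the topology of $X$, each $\varphi\circ\pi$ with $\varphi\in\Phi$ is continuous as well. Remove from $X$ all open sets whose image is covered by countably many leaves. What remains is a non-empty closed set $X'$, and no $\varphi\circ\pi$ is constant on a non-empty relatively open subset of $X'$. Thus $X'$ is perfect, and each of the closed relations $\varphi(\pi(x))=\varphi(\pi(x'))$ is nowhere dense in $X'\times X'$. By Mycielski's theorem \cite[19.1]{Ke} there is a Cantor set in $X'$ on which every $\varphi\circ\pi$ is one-to-one. The image under $\pi$ of an atomless probability measure on this Cantor set is $\Phi$-diffuse and is carried by $K$.
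\end{proof}

\begin{defin}
A {\em test} is a sequence $f=\langle U_m,\cP_m\rangle_{m\in\omega}$ such that
\begin{itemize}
\item $U_m$ is a clopen set and $\lambda(U_m)\leq2^{-m}$
\item $\cP_m$ is a finite partition of $2^\omega$ into clopen sets of measure at most $2^{-m}$
\item $\cP_{m+1}$ refines $\cP_m$.
\end{itemize}
Let $O_n(f)=\bigcup_{m\geq n}U_m$. A measure $\kappa$ {\em passes} $f$ if both of the non-increasing sequences $\kappa(O_n(f))$ and $\max\{\kappa(P):P\in\cP_n\}$ converge to $0$.
\end{defin}

Every null set is contained in $\bigcap_nO_n(f)$ for some test $f$.

\begin{lemma}\label{tests}
For each test $f$ there is a finite $\Phi$ such that all $\Phi$-diffuse measures pass $f$. For each foliation $\varphi$ there are countably many tests such that any measure passing them all is $\{\varphi\}$-diffuse. In particular, $\kappa$ is $N$-diffuse if and only if it passes all tests in $N$.
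\end{lemma}
\begin{proof}
Given $f$, the set $\bigcap_nO_n(f)$ is null, and the map sending a point to the sequence of pieces containing it is a foliation. If $\kappa$ vanishes on this set and on these leaves then it passes $f$, by K\"onig's Lemma.

Given $\varphi$, Lusin's theorem provides countably many closed sets, covering almost all of $2^\omega$, on each of which $\varphi$ is continuous. One test guarantees that they cover $\kappa$-almost all of $2^\omega$. For each such set $C$ choose increasing sequences $k_m$ and $l_m\geq m$ such that
\begin{itemize}
\item $\lambda(\{y:\varphi(y)\res k_m=b\})\leq2^{-m-1}$ for all $b\in2^{k_m}$
\item $y\res l_m$ determines $\varphi(y)\res k_m$ for $y\in C$
\item the cylinders of length $l_m$ meeting $C$ have total measure at most $\lambda(C)+2^{-m-1}$.
\end{itemize}
Form $\cP_m$ by grouping the cylinders of length $l_m$ which meet $C$ according to the value of $\varphi\res k_m$ they determine, and leaving the other cylinders as separate pieces. With $U_m=\emptyset$ this is a test. The intersection of $C$ with a leaf lies in a single piece of each $\cP_m$, so it is null for any measure which passes the test.
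\end{proof}

\begin{corol}\label{abs}
Smallness of an analytic set of measures, and the property that an analytic family is foliated, are absolute between a model and its generic extensions.
\end{corol}
\begin{proof}
A set $\cD$ is small if and only if there is a sequence of tests such that each $\kappa\in\cD$ fails one of them. For analytic $\cD$ this is a $\Sigma^1_2$ statement, so Shoenfield's theorem applies. If $\cK$ is an analytic family then $\cD(\cK)$ is analytic, uniformly in a code for $\cK$, by \cite[29.26]{Ke}.
\end{proof}

\section{The Definition of the Ideals}

Fix $i\in\omega$ for this section and let $\epsilon=2^{-i-1}$. A {\em random} set $a\subseteq2^M$ is obtained by including each element of $2^M$ independently with probability $\epsilon$. The symbol $\EE$ denotes expectation with respect to $a$.

\begin{defin}
Let $W_i$ be the countable set of pairs $(M,a)$ such that $M\in\omega$, $a\subseteq2^M$ and $|a|\leq2^{M-i}$. For $w=(M,a)$ let $[w]=\{z\in2^\omega:z\res M\in a\}$. If $\cA\subseteq W_i$ and $s\subseteq2^\omega$ is finite, let $p_M(\cA,s)$ be the probability that $(M,a\cup s\res M)\in\cA$ for a random $a\subseteq2^M$. Define
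$$\cI_i=\{\cA\subseteq W_i:\lim_{M\to\infty}p_M(\cA,s)=0\text{ for some finite }s\subseteq2^\omega\}.$$
\end{defin}

If $s\subseteq s'$ then conditioning on the event $s'\res M\subseteq a$ shows that
\begin{equation}\label{mono}
p_M(\cA,s')\leq\epsilon^{-|s'|}p_M(\cA,s).
\end{equation}
Hence $\cI_i$ is an ideal. It is $\Sigma^1_1$, and it is proper because $p_M(W_i,s)\to1$ for each $s$ by the law of large numbers. It contains all finite sets and all sets of the form $\{w:z\notin[w]\}$. The collection of subsets of $W_i$ not in $\cI_i$ is denoted by $\cI_i^+$.

By {\em weights} on an infinite set $B\subseteq\omega$ is meant a sequence $\langle\alpha_L\rangle_{L\in\omega}$ in which $\alpha_L$ is a finitely supported probability vector on $B\setminus L$. The following fact will be used twice.
\begin{itemize}
\item[$(*)$] Given countably many bounded sequences $\langle g_M\rangle_{M\in B}$ in $L^2(\lambda)$, there are weights such that, for each of these sequences, $\sum_M\alpha_L(M)g_M$ converges almost everywhere as $L\to\infty$.
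\end{itemize}
Indeed, after rescaling, the sequences form one bounded sequence in a Hilbert direct sum. Take a weakly convergent subsequence, apply Mazur's theorem to its tails, and pass to a rapidly convergent subsequence of the resulting convex combinations.

\begin{lemma}\label{infl}
Let $B\subseteq\omega$ be infinite. For $M\in B$ and $l\in2$ let $F^l_M(y,a)\in[0,1]$ be a Borel function of $y\in2^\omega$ and $a\subseteq2^M$. Then there are weights on $B$, a countable set $D\subseteq2^\omega$ and a countable set $\Phi$ of foliations with the following property. If
$$v^l(y)=\limsup_{L\to\infty}\sum_M\alpha_L(M)\,\EE F^l_M(y,a)$$
then, for each $\Phi$-diffuse $\kappa$ and each finite $s\subseteq2^\omega\setminus D$,
$$\lim_{L\to\infty}\sum_M\alpha_L(M)\int\EE F^l_M(y,a\cup s\res M)\,d\kappa(y)=\int v^l\,d\kappa .$$
\end{lemma}
\begin{proof}
First consider a single $[0,1]$-valued function $F$ of $a\subseteq2^M$. Let $\hat F(t)$, for $t\subseteq2^M$, be its coefficients in the orthonormal basis
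$$\chi_t(a)=\prod_{b\in t}\frac{1_a(b)-\epsilon}{\sqrt{\epsilon(1-\epsilon)}}.$$
For $b\in2^M$ and $k\in\omega$ let $I^k_b(F)=\sum\{\hat F(t)^2:b\in t\text{ and }|t|\leq k\}$. Parseval's identity gives $\sum_bI^k_b(F)\leq k$. If $|t|\leq k$ then $\EE F(a\cup t)=\EE(FH)$, where $H$ is $\epsilon^{-|t|}$ times the indicator of the event $t\subseteq a$. The function $H$ is in the span of the $\chi_{t'}$ with $t'\subseteq t$. Moreover $\EE H=1$ and $\EE H^2\leq\epsilon^{-k}$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{CS}
|\EE F(a\cup t)-\EE F(a)|^2\leq\epsilon^{-k}\sum_{b\in t}I^k_b(F).
\end{equation}

For $e\in2^{<\omega}$ define
$$J^{l,k,e}_M(y)=\sum\{I^k_b(F^l_M(y,\cdot)):e\subseteq b\in2^M\}$$
and note that this lies in $[0,k]$. Use $(*)$ to find weights and a Borel null set $Z$ off which the averages of the sequences $\EE F^l_M(y,a)$ and $J^{l,k,e}_M(y)$ all converge. If $M>|e|$ then $J_M^{l,k,e}=J_M^{l,k,e\cat0}+J_M^{l,k,e\cat1}$. So for $y\notin Z$ there is a finite Borel measure $\sigma^{l,k}_y$ on $2^\omega$ whose value on the cylinder determined by $e$ is $\lim_L\sum_M\alpha_L(M)J^{l,k,e}_M(y)$. Since $I^k_{z\res M}(F^l_M(y,\cdot))\leq J^{l,k,z\res n}_M(y)$ whenever $n\leq M$, every $z\in2^\omega$ satisfies
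$$\limsup_{L\to\infty}\sum_M\alpha_L(M)I^k_{z\res M}(F^l_M(y,\cdot))\leq\sigma^{l,k}_y(\{z\}).$$
From this, (\ref{CS}) and Jensen's inequality it follows that
\begin{equation}\label{ptw}
\lim_{L\to\infty}\sum_M\alpha_L(M)\,\EE F^l_M(y,a\cup s\res M)=v^l(y)
\end{equation}
provided that $y\notin Z$ and no point of $s$ is an atom of any $\sigma^{l,k}_y$.

The set of pairs $(y,z)$ such that $y\notin Z$ and $z$ is an atom of some $\sigma^{l,k}_y$ is Borel and has countable sections. By the Lusin--Novikov theorem \cite[18.10]{Ke} it is covered by the graphs of Borel functions $\psi_n:2^\omega\to2^\omega$ for $n\in\omega$. Let $D$ be the countable set of all $z$ such that $\lambda(\psi_n^{-1}\{z\})>0$ for some $n$. Put $\varphi_n(y)=\psi_n(y)$ if $\psi_n(y)\notin D$ and $\varphi_n(y)=y$ otherwise. Each $\varphi_n$ is a foliation. Let $\Phi$ consist of the $\varphi_n$ and a foliation which is constant on $Z$.

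If $\kappa$ is $\Phi$-diffuse and $s\cap D=\emptyset$, then $\kappa$-almost every $y$ satisfies $y\notin Z$ and $\psi_n(y)\notin s$ for all $n$. Hence (\ref{ptw}) holds $\kappa$-almost everywhere, and bounded convergence completes the proof.
\end{proof}

\begin{theor}\label{key}
Let $\cA\in\cI_i^+$. For $w\in\cA$ let $h_w:2^\omega\to[0,1]$ be a Borel function with $\int h_w\,d\lambda\leq\theta$. Then there are a Borel function $u:2^\omega\to[0,1]$ with $\int u\,d\lambda\leq\theta$ and a countable set $\Phi$ of foliations such that
$$\Bigl\{w\in\cA:\int h_w\,d\kappa<r\Bigr\}\in\cI_i^+$$
whenever $\kappa$ is $\Phi$-diffuse and $\int u\,d\kappa<r$.
\end{theor}
\begin{proof}
An increasing sequence of finite sets $s_j\subseteq2^\omega$ will be constructed, starting with $s_0=\emptyset$. Given $s_j$, use the positivity of $\cA$ to choose an infinite set $B_j$ along which $p_M(\cA,s_j)$ converges to some $\delta_j>0$. Writing $w=(M,a\cup s_j\res M)$, let $F^0_M(y,a)=1$ and $F^1_M(y,a)=h_w(y)$ if $w\in\cA$, and let both be $0$ otherwise. Lemma~\ref{infl} provides weights $\alpha^j_L$ on $B_j$, sets $D_j$ and $\Phi_j$, and functions $v^0$ and $v^1$. Here $v^0$ is constantly $\delta_j$ and $0\leq v^1\leq\delta_j$. Let $u_j=v^1/\delta_j$. The case $\kappa=\lambda$ and $s=\emptyset$ of the lemma shows that $\int u_j\,d\lambda\leq\theta$. By bookkeeping, choose the sets $s_{j+1}\supseteq s_j$ so that $\bigcup_js_j$ contains $D=\bigcup_jD_j$.

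Next apply $(*)$ to the sequence $\langle u_j\rangle$. This gives averages which converge, off a Borel null set $Z$, to a Borel function $u:2^\omega\to[0,1]$ with $\int u\,d\lambda\leq\theta$. Let $\Phi$ consist of $\bigcup_j\Phi_j$ and a foliation which is constant on $Z$.

Suppose that $\kappa$ is $\Phi$-diffuse and $\int u\,d\kappa<r$. By bounded convergence, $\int u_j\,d\kappa<r$ for infinitely many $j$. Let $\cA'=\{w\in\cA:\int h_w\,d\kappa<r\}$ and let $s$ be any finite subset of $2^\omega$. Choose $j$ such that $\int u_j\,d\kappa<r$ and $s\cap D\subseteq s_j$. Then $s\setminus s_j$ is disjoint from $D_j$. So, with $w=(M,a\cup(s\cup s_j)\res M)$,
$$\lim_{L\to\infty}\sum_M\alpha^j_L(M)\,\EE\Bigl[1_{\cA}(w)\Bigl(r-\int h_w\,d\kappa\Bigr)\Bigr]=\delta_j\Bigl(r-\int u_j\,d\kappa\Bigr)>0.$$
The expression in square brackets is at most $r1_{\cA'}(w)$. Hence $p_M(\cA',s\cup s_j)$ does not converge to $0$ and, by (\ref{mono}), neither does $p_M(\cA',s)$. Since $s$ was arbitrary, $\cA'\in\cI_i^+$.
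\end{proof}

\section{The Preservation Theorem}

\begin{defin}
Let $\PP$ consist of all non-empty trees $T\subseteq\bigcup_n\prod_{i<n}W_i$ such that
\begin{itemize}
\item for each $t\in T$ the set $\{w:t\cat w\in T\}$ is either a singleton or belongs to $\cI^+_{|t|}$; in the second case $t$ is called a {\em branching node}
\item each node of $T$ has an extension which is a branching node.
\end{itemize}
The ordering is inclusion. The {\em root} of $T$ is its shortest branching node, and $T\langle t\rangle$ is the set of nodes of $T$ comparable with $t$.
\end{defin}

\begin{lemma}\label{null}
$\PP$ forces that the ground model reals are null.
\end{lemma}
\begin{proof}
Let $g\in\prod_iW_i$ be the generic branch. Since $\lambda([g(i)])\leq2^{-i}$, the points which belong to infinitely many $[g(i)]$ form a null set. If $z$ is in the ground model then every branching node of every condition has a successor $w$ with $z\in[w]$. By genericity, $z$ belongs to this null set.
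\end{proof}

The iterations will be handled by Shelah's preservation theorem \cite[XVIII, \S3]{Sh}, in the form proved by Goldstern and Kellner \cite{GK}. Let $R_0\subseteq R_1\subseteq\dots$ be arithmetical relations on $\omega^\omega$, let $R$ be their union and let $\cC$ be the domain of $R$. Say that $\eta$ {\em covers} $N$ if $f\mathrel{R}\eta$ for all $f\in\cC\cap N$. Assume that $\cC$ and all of the sets $\{f:f\mathrel{R_n}\eta\}$ are closed, and that every countable set is covered by some $\eta$.

A decreasing sequence of conditions $\langle p_m\rangle$ {\em interprets} a name $\dot f$ for an element of $\cC$ as $f$ if $p_m\Vdash\dot f\res m=f\res m$ for all $m$. A partial order is {\em preserving} if the following holds. Whenever $\eta$ covers $N$, and $\langle p_m\rangle\in N$ interprets $\dot f_1,\dots,\dot f_k\in N$ as $f_1,\dots,f_k$ with $f_l\mathrel{R_{n_l}}\eta$ for each $l$, there is an $N$-generic condition below $p_0$ forcing that $\eta$ covers $N[G]$ and that $\dot f_l\mathrel{R_{n_l}}\eta$ for each $l$. Such a partial order is proper.

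\begin{theor}[\cite{Sh,GK}]\label{GK}
In a countable support iteration of preserving partial orders, if $\eta$ covers $N$ then every condition in $N$ has an $N$-generic extension forcing that $\eta$ covers $N[G]$.
\end{theor}

For the rest of this section a test $f$ will carry a positive rational label $q$, recorded in its first term. The labelled tests form a closed subset $\cC$ of a countable product of countable discrete sets. The role of $\eta$ is played by a pair $(\kappa,\rho)$, coded as a real, in which $\rho$ is a positive real number. Define $f\mathrel{R_n}(\kappa,\rho)$ to hold if
\begin{enumerate}
\item $\kappa(O_n(f))\leq q\rho$
\item $\kappa(P)\leq q\rho$ for all $P\in\cP_n$
\item either $\kappa(O_0(f))\leq(1-2^{-n-1})q\rho$ or $\kappa(\bigcup_{m<n}U_m)>q\rho$.
\end{enumerate}
These relations are arithmetical, increasing in $n$ and closed in $f$. The only purpose of $\rho$ and the third clause is to exclude cases of equality.

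\begin{lemma}\label{robust}
The pair $\eta=(\kappa,\rho)$ covers $N$ if and only if $\kappa$ is $N$-diffuse and no $\kappa(O_n(f))$ with $f\in N$ is a positive rational multiple of $\rho$. In this case, if $f\in N$ and $f\mathrel{R_n}\eta$, there is $\gamma>0$ such that $f'\mathrel{R_n}\eta$ for every test $f'$ which satisfies $f'\res m=f\res m$ and $\kappa(O_m(f'))<\gamma$ for some $m>n$.
\end{lemma}
\begin{proof}
A measure passes $f$ exactly when, for every choice of label, the first two clauses hold for large $n$. The third clause holds for large $n$ exactly when $\kappa(O_0(f))\neq q\rho$. Also, $O_n(f)$ is the set $O_0$ of the test obtained from $f$ by replacing $U_0,\dots,U_{n-1}$ with $\emptyset$. Together with Lemma~\ref{tests} this proves the first assertion.

For the second, it follows that the first clause holds strictly for $f$, and so does the first alternative of the third clause if it holds at all. Now use that $O_j(f')\subseteq O_j(f)\cup O_m(f')$ for $j\leq m$. The remaining conditions depend only on $f\res(n+1)$.
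\end{proof}

In particular, if $\kappa$ is $N$-diffuse then $(\kappa,\rho)$ covers $N$ for all but countably many $\rho$. This applies to $\kappa=\lambda$, so the assumptions on the relations $R_n$ are all satisfied.

\begin{theor}\label{pres}
$\PP$ is preserving.
\end{theor}
\begin{proof}
Suppose that $\eta=(\kappa,\rho)$ covers $N$. Enumerate the dense open subsets of $\PP$ in $N$ as $\cE_j$ and the names for tests in $N$ as $\dot e_j$, for $j\in\omega$. A {\em promise} consists of a finite list of pairs $(\dot f,n)\in N$ together with a decreasing sequence $\langle T_m\rangle\in N$ which interprets each listed $\dot f$ as a test $f$ with $f\mathrel{R_n}\eta$. The data in the definition of a preserving partial order form an initial promise.

\medskip
\noindent{\bf Claim.} {\em Given a promise and $j\in\omega$, there are $m\geq j$, a node $t\in T_m$ and a set $\cA\in\cI^+_{|t|}$ of successors of $t$ in $T_m$ such that for each $w\in\cA$ there is a promise with the following properties. Its first condition belongs to $\cE_j$ and extends $T_m\langle t\cat w\rangle$, and its list is the given one together with a pair of the form $(\dot e_j,n)$.}
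\medskip

To prove the claim, let the given list be $(\dot f_l,n_l)$ for $l<k$, with interpretations $f_l$. Choose one $\gamma>0$ which satisfies Lemma~\ref{robust} for all of the pairs $(f_l,n_l)$.

The choices in this paragraph are made inside $N$, for all $m$ at once. Let $t_m$ be the root of $T_m$ and $\cA_m$ its set of successors. For $w\in\cA_m$ choose a decreasing sequence in $\cE_j$, starting below $T_m\langle t_m\cat w\rangle$, which interprets each $\dot f_l$ as some $f_l^{m,w}$ and $\dot e_j$ as some $e^{m,w}$. Then $f_l^{m,w}\res m=f_l\res m$. The set
$$Z_{m,w}=\bigcup_{l<k}O_m(f_l^{m,w})$$
has measure at most $k2^{1-m}$. Apply Theorem~\ref{key} to the indicators of these sets, for $w\in\cA_m$, to obtain $u_m$ and $\Phi_m$.

Since $\sum_m\int u_m\,d\lambda<\infty$, the functions $u_m$ converge to $0$ off a Borel null set belonging to $N$. Since $\kappa$ is $N$-diffuse, $\int u_m\,d\kappa\to0$. Fix $m\geq j$, greater than each $n_l$, such that $\int u_m\,d\kappa<\gamma$. Let $t=t_m$. As $\Phi_m\subseteq N$, the set
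$$\cA=\{w\in\cA_m:\kappa(Z_{m,w})<\gamma\}$$
belongs to $\cI^+_{|t|}$. For $w\in\cA$ the choice of $\gamma$ gives $f_l^{m,w}\mathrel{R_{n_l}}\eta$. Moreover $e^{m,w}\in N$, so $e^{m,w}\mathrel{R_n}\eta$ for some $n$. This proves the claim.

\medskip
At stage $0$ apply the claim to the initial promise with $j=0$. At stage $j>0$ apply it to each promise produced at the preceding stage. Let $S$ be the set of initial segments of all the nodes $t\cat w$ obtained in this way. The node obtained from the promise attached to $t\cat w$ extends $t\cat w$. Hence the branching nodes of $S$ are the chosen nodes $t$, with the chosen sets $\cA$ as their successors, and so $S\in\PP$. The tree $S$ extends the first condition of the initial promise, and $S\langle t\cat w\rangle$ extends the first condition of the promise attached to $t\cat w$.

For each $j$, the conditions $S\langle t\cat w\rangle$ from stage $j$ are predense below $S$, and each of them extends a member of $\cE_j\cap N$. Thus $S$ is $N$-generic. A generic filter $G$ containing $S$ selects one promise from each stage. Suppose that $(\dot f,n)$ is listed in the initial promise or in one of the selected ones. Because $m\geq j$ in the claim, for all large $j$ the test $\dot f[G]$ agrees below $j$ with a test $f$ satisfying $f\mathrel{R_n}\eta$. The relation is closed, so $\dot f[G]\mathrel{R_n}\eta$. Every $\dot e_j$ is listed eventually, and therefore $\eta$ covers $N[G]$.
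\end{proof}

\section{The Dual Partial Order}

Throughout this section let $x\mapsto\kappa_x$ be a continuous map from $\omega^\omega$ to the measures singular with respect to $\lambda$, and suppose that its range is not small.

\begin{defin}
Let $\cJ$ be the $\sigma$-ideal of all $X\subseteq\omega^\omega$ such that $\{\kappa_x:x\in X\}$ is small. Let $\QQ$ be the set of Borel subsets of $\omega^\omega$ not in $\cJ$, ordered by inclusion.
\end{defin}

The following facts about partial orders of this form are from \cite[2.1.2, 2.2.2 and 2.3.1]{Za}.
\begin{itemize}
\item $\QQ$ adds a point $\dot x$ which belongs to exactly those ground model Borel sets which are in the generic filter. So a decreasing sequence in $\QQ\cap N$ which meets all dense open sets in $N$ has a single point in its intersection. Such points are called $N$-generic, and they form a Borel set.
\item A condition consisting of $N$-generic points is $N$-generic.
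\item If $\QQ$ is proper, then each real in the extension is the image of $\dot x$ under a ground model Borel function.
\end{itemize}
If $Z$ is a Borel null set then $\{x:\kappa_x(Z)>0\}\in\cJ$. Hence $\kappa_{\dot x}$ is forced to vanish on all null sets coded in the ground model.

\begin{defin}
For a rational $\gamma\in(0,1)$ and a Borel set $B$, let $\mathcal U_\gamma(B)$ be the set of all $u\in L^2(\lambda)$ such that $0\leq u\leq1$ and
$$\Bigl\{x\in B:\int u\,d\kappa_x<\gamma\Bigr\}\in\cJ.$$
Let $\mu_\gamma(B)=\inf\{\|u\|_2:u\in\mathcal U_\gamma(B)\}$.
\end{defin}

By the remark on null sets, the choice of a Borel representative for $u$ does not matter. The set $\mathcal U_\gamma(B)$ is convex and contains the constant $1$. It is closed in norm, as can be seen by passing to an almost everywhere convergent subsequence. So it is weakly compact and the infimum is attained. It follows that $\mu_\gamma$ is monotone, is at most $1$, and vanishes exactly on the Borel sets in $\cJ$.

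\begin{lemma}\label{exh}
If $\cE\subseteq\QQ$ is dense then $\mu_\gamma(B)$ is the supremum of $\mu_\gamma(B\cap E)$ as $E$ ranges over finite unions of members of $\cE$.
\end{lemma}
\begin{proof}
Let $\tau$ be the supremum. The sets $\{u\in\mathcal U_\gamma(B\cap E):\|u\|_2\leq\tau\}$ are non-empty, weakly compact and directed downwards, so some $u$ belongs to all of them. The Borel set $\{x\in B:\int u\,d\kappa_x<\gamma\}$ contains no member of $\cE$ and therefore belongs to $\cJ$. Hence $\mu_\gamma(B)\leq\tau$.
\end{proof}

\begin{lemma}\label{dualkey}
Let $F$ be a Borel function from $\omega^\omega$ to the power set of $W_i$ with all of its values in $\cI_i$. If $0<\tau<\mu_\gamma(B)^2$ then
$$\cA=\{w\in W_i:\mu_\gamma(\{x\in B:w\notin F(x)\})\leq\tau\}$$
belongs to $\cI_i$.
\end{lemma}
\begin{proof}
Suppose not. For $w\in\cA$ choose $h_w\in\mathcal U_\gamma(\{x\in B:w\notin F(x)\})$ with $\|h_w\|_2\leq\tau$, so that $\int h_w\,d\lambda\leq\tau$. Let $u$ and $\Phi$ be given by Theorem~\ref{key}. Then $\|u\|_2^2\leq\tau<\mu_\gamma(B)^2$, so the set of $x\in B$ with $\int u\,d\kappa_x<\gamma$ is not in $\cJ$. After discarding countably many members of $\cJ$, choose such an $x$ for which $\kappa_x$ is $\Phi$-diffuse and $\int h_w\,d\kappa_x\geq\gamma$ for all $w\in\cA\setminus F(x)$. The set $\{w\in\cA:\int h_w\,d\kappa_x<\gamma\}$ then belongs to $\cI_i^+$ but is contained in $F(x)$. This is a contradiction.
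\end{proof}

A second system of relations is now needed. The $\Sigma^1_1$ set $\prod_i\cI_i$ is the projection of a $\Pi^0_1$ set. Let $\cC^*$ be the closed set of codes $f$ for triples consisting of an integer $k$, a sequence $\langle\cA_i\rangle\in\prod_i\cI_i$ and a witness to this membership. For $f\in\cC^*$ and $g\in\prod_iW_i$, let $f\mathrel{R^*_n}g$ hold if $g(i)\notin\cA_i$ for some $i$ with $k\leq i\leq n$. Thus $g$ covers $N$ if and only if, for each $\langle\cA_i\rangle\in N\cap\prod_i\cI_i$, there are infinitely many $i$ with $g(i)\notin\cA_i$. Such a $g$ exists because the ideals are proper. So these relations also satisfy the assumptions of Theorem~\ref{GK}.

\begin{theor}\label{dualpres}
$\QQ$ is preserving for the relations $R^*_n$.
\end{theor}
\begin{proof}
Let $g$ cover $N$ and let $B\in\QQ\cap N$. By elementarity, the map $x\mapsto\kappa_x$ may be assumed to belong to $N$. Let $C$ be the Borel set of $N$-generic points $x\in B$ such that, for each Borel function $F:\omega^\omega\to\prod_i\cI_i$ in $N$, there are infinitely many $i$ with $g(i)\notin F(x)_i$.

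It suffices to show that $C\notin\cJ$. This will imply that $\QQ$ is proper and that $C$ is $N$-generic. Then $C$ forces each element of $\cC^*\cap N[G]$ to be the value at $\dot x$ of a Borel function from $\omega^\omega$ to $\cC^*$ belonging to $N$, so $C$ forces that $g$ covers $N[G]$. Interpretations cause no difficulty. Within $\cC^*$, the statement $f\mathrel{R^*_n}g$ depends on finitely much of $f$, so $B$ can be taken to be a sufficiently late term of the interpreting sequence.

By Lemma~\ref{tests} it is enough, given countably many tests which need not belong to $N$, to find $x\in C$ such that $\kappa_x$ passes them all. A decreasing sequence of conditions $B_j\in N$ will be constructed, with $B_0=B$. Along with it will be constructed increasing finite lists of pairs $(O,r)$, with $O\subseteq2^\omega$ open and $r$ rational, starting from the empty list. The requirement is that
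$$A_j=\{x\in B_j:\kappa_x(O)<r\text{ for all }(O,r)\text{ on the $j$th list}\}\notin\cJ.$$
The sets $O$ need not belong to $N$, and the following preparation at stage $j$ deals with this.

Choose a rational $\gamma\in(0,1)$ such that the set $A'$ of $x\in B_j$ with $\kappa_x(O)\leq r-\gamma$ for all listed pairs is not in $\cJ$. Choose a rational $\tau$ with $0<\tau<\mu_\gamma(A')^2$. For each listed $O$ choose a clopen $O'\subseteq O$, in such a way that the union $Z$ of the sets $O\setminus O'$ satisfies $\lambda(Z)<\tau^2$. The set
$$B'=\{x\in B_j:\kappa_x(O')\leq r-\gamma\text{ for all listed }(O,r)\}$$
belongs to $N$ and contains $A'$. Hence $\tau<\mu_\gamma(B')^2\leq\mu_\gamma(B')$. Any $x\in B'$ with $\kappa_x(Z)<\gamma$ belongs to $A_j$. Since $\|1_Z\|_2<\tau$, it follows that
\begin{equation}\label{meet}
\text{if $B''\subseteq B'$ is Borel and $\mu_\gamma(B'')>\tau$ then $B''\cap A_j\notin\cJ$.}
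\end{equation}

There are countably many tasks, of three kinds, and one is carried out at each stage.

\medskip\noindent{\bf Case 1.} One of the tests $f$ and a rational $r>0$ are given. The set of $x$ such that $\kappa_x$ fails $f$ belongs to $\cJ$. So, for some $n$, the pair $(O_n(f),r)$ and the pairs $(P,r)$ for $P\in\cP_n$ can be added to the list without violating the requirement. Let $B_{j+1}=B_j$.

\medskip\noindent{\bf Case 2.} A dense open set $\cE\in N$ is given. By Lemma~\ref{exh} and elementarity there are $E_1,\dots,E_l\in\cE\cap N$ with $\mu_\gamma(B'\cap(E_1\cup\dots\cup E_l))>\tau$. By (\ref{meet}), one of them, say $E$, satisfies $E\cap A_j\notin\cJ$. Let $B_{j+1}=B_j\cap E$.

\medskip\noindent{\bf Case 3.} A Borel function $F:\omega^\omega\to\prod_i\cI_i$ in $N$ and an integer $k$ are given. Let
$$\cA_i=\{w\in W_i:\mu_\gamma(\{x\in B':w\notin F(x)_i\})\leq\tau\}.$$
By Lemma~\ref{dualkey}, $\langle\cA_i\rangle\in N\cap\prod_i\cI_i$. So there is $i\geq k$ with $g(i)\notin\cA_i$. Let $B_{j+1}=\{x\in B':g(i)\notin F(x)_i\}$. This set belongs to $N$, and the requirement is maintained by (\ref{meet}).

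\medskip
Let $x$ be the unique point of $\bigcap_jB_j$. Cases 2 and 3 guarantee that $x\in C$. The diameters of the $B_j$ tend to $0$, so any choice of points $x_j\in A_j$ converges to $x$. If $(O,r)$ is ever listed then $\kappa_x(O)\leq\liminf_j\kappa_{x_j}(O)\leq r$, because $O$ is open. Case 1 now guarantees that $\kappa_x$ passes all of the given tests.
\end{proof}

\section{Some Families Are Not Foliated}

By Lemma~\ref{perf}, a family is not foliated if it is possible to choose at random a measure carried by one of its members so that, for each foliation $\varphi$, the measure is almost surely $\{\varphi\}$-diffuse. In this section $\lambda$ is Lebesgue measure.

\begin{lemma}\label{walk}
Let $\nu$ be a random probability measure on $\RR^d$. Let $\sigma$ be the distribution of the difference of two points which, given $\nu$, are chosen independently according to $\nu$. Suppose that some convolution power of $\sigma$ is absolutely continuous. Then, for each foliation $\varphi$, almost surely almost every translate of $\nu$ is $\{\varphi\}$-diffuse.
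\end{lemma}
\begin{proof}
Let $\beta$ be the image of $\lambda\times\sigma$ under $(y,\xi)\mapsto(y,y+\xi)$. This measure is symmetric, and it is the expectation of $\int\nu_x\times\nu_x\,dx$, where $\nu_x$ is the translate of $\nu$ by $x$. So it must be shown that $\Delta=\{(y,y'):\varphi(y)=\varphi(y')\}$ is $\beta$-null. Let
$$G_n=\{y:\sigma^{*n}(\{\xi:\varphi(y+\xi)=\varphi(y)\})>0\}.$$
For $\beta$-almost all $(y,y')\in\Delta$ the point $y$ is in $G_1$ and, by symmetry, so is $y'$. If $G_1\setminus G_n$ is null, then $y'\in G_n$ for $\beta$-almost all $(y,y')\in\Delta$, and so almost every $y\in G_1$ belongs to $G_{n+1}$. By induction, $G_1\setminus G_n$ is null for all $n\geq1$. But $G_n$ is empty if $\sigma^{*n}$ is absolutely continuous. Therefore $G_1$ is null and $\beta(\Delta)=0$.
\end{proof}

\begin{theor}\label{ex}
None of the following families is foliated:
\begin{enumerate}
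\item the congruent copies of an uncountable analytic subset of $\RR^d$, where $d\geq2$
\item the similar copies of an uncountable analytic subset of $\RR$
\item the translates of a connected real analytic submanifold $\Gamma\subseteq\RR^d$ which does not lie in an affine hyperplane
\item the translates of the middle thirds Cantor set.
\end{enumerate}
\end{theor}
\begin{proof}
For (1), take an atomless probability measure on the set and let $\nu$ be a random rotation of it. Then $\sigma$ is a mixture of uniform measures on spheres of positive radius. Addition is a submersion almost everywhere on the product of two such spheres, so $\sigma*\sigma$ is absolutely continuous. For (2), use a dilation by a factor chosen uniformly from $[1,2]$ instead. Then $\sigma$ itself is absolutely continuous.

In (3) the tangent spaces of $\Gamma$ span $\RR^d$, since otherwise a non-zero linear functional would be constant on $\Gamma$. So addition, as a map from $\Gamma^d$ to $\RR^d$, is a submersion at some point and hence, by analyticity, almost everywhere. If $\nu$ is a probability measure equivalent to the volume on $\Gamma$, it follows that $\nu^{*d}$ and $\sigma^{*d}$ are absolutely continuous.

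For (4) it is enough to work on the circle $\RR/\mathbb Z$. Let $\nu$ be the Cantor--Lebesgue measure, which is symmetric. Oberlin \cite{Ob} showed that convolution with $\nu$ is bounded from $L^p$ to $L^2$ for some $p<2$. Given a foliation, partition the circle into Borel sets $S_1,\dots,S_n$ of measure $1/n$, each a union of leaves. With $\Delta$ as above,
$$\int(\nu_x\times\nu_x)(\Delta)\,dx\leq\sum_{j=1}^n\|\nu*1_{S_j}\|_2^2=O(n^{1-2/p})$$
and this tends to $0$.
\end{proof}

If $\Gamma$ does lie in a hyperplane then its translates lie in the leaves of a linear functional. So (3) is a complete classification for translates of such manifolds.

\section{The End}

The two models can now be constructed. In each case $V$ satisfies the Continuum Hypothesis, and $V_\alpha$ for $\alpha\leq\omega_2$ are the models arising from a countable support iteration of proper partial orders of size $2^{\aleph_0}$. The following standard facts will be used \cite{BJ,Sh}.
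\begin{itemize}
\item The iteration has the $\aleph_2$-chain condition, and $V_\alpha$ satisfies the Continuum Hypothesis for $\alpha<\omega_2$.
\item No real first appears at a stage of uncountable cofinality.
\item Over $V_\alpha$, the rest of the iteration is equivalent to the countable support iteration of the remaining iterands.
\end{itemize}

\begin{theor}\label{A}
If the Continuum Hypothesis holds, then there is a proper generic extension in which $\non(\cN)=2^{\aleph_0}=\aleph_2$ and the following are equivalent for every family $\cK$ of analytic sets:
\begin{enumerate}
\item every subfamily of $\cK$ of size at most $\aleph_1$ has null union
\item $\cK$ is foliated.
\end{enumerate}
\end{theor}
\begin{proof}
Iterate $\PP$. Any $\aleph_1$ reals of $V_{\omega_2}$ belong to some $V_\alpha$ with $\alpha<\omega_2$, so $\non(\cN)=2^{\aleph_0}=\aleph_2$ by Lemma~\ref{null}. Hence (2) implies (1) by Lemma~\ref{easy}.

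Suppose that $\cK\in V_{\omega_2}$ is not foliated and let $\cD=\cD(\cK)$. By Lemmas~\ref{perf} and~\ref{tests}, for each countable sequence of tests some member of $\cD$ passes them all. By the chain condition, for each $\beta<\omega_2$ there is $\beta'<\omega_2$ such that $V_{\beta'}$ contains such a member for each sequence in $V_\beta$, and the generic filter up to $\beta'$ decides which reals of $V_\beta$ code members of $\cD$. Closing off yields $\alpha<\omega_2$ of cofinality $\omega_1$ such that $\cD_\alpha=\cD\cap V_\alpha$ belongs to $V_\alpha$ and is not small there.

Work in $V_\alpha$. Let $p$ be a condition in the rest of the iteration and let $\dot f$ be a name for a test. Choose $N$ containing both. There are $\kappa\in\cD_\alpha$ and $\rho$ such that $(\kappa,\rho)$ covers $N$, by Lemma~\ref{robust}. By Theorems~\ref{GK} and~\ref{pres}, some extension of $p$ forces that $(\kappa,\rho)$ covers $N[G]$, and hence that $\kappa$ passes $\dot f$.

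It follows that, in $V_{\omega_2}$, each null set is null for some $\kappa\in\cD_\alpha$. For each $\kappa\in\cD_\alpha$ choose $K_\kappa\in\cK$ with $\kappa(K_\kappa)=1$. There are at most $\aleph_1$ of these sets and no null set contains them all.
\end{proof}

\begin{theor}\label{B}
If the Continuum Hypothesis holds, then there is a proper generic extension in which $\cov(\cN)=\aleph_1$ and the following are equivalent for every analytic family $\cK$:
\begin{enumerate}
\item there are $\aleph_1$ null sets such that each member of $\cK$ is covered by countably many of them
\item $\cK$ is foliated.
\end{enumerate}
\end{theor}
\begin{proof}
Iterate the partial orders $\QQ$. Use bookkeeping to consider each code for a continuous map $x\mapsto\kappa_x$ cofinally often, and force with the corresponding $\QQ$ whenever the range consists of singular measures and is not small. Singularity is a Borel property, so by Corollary~\ref{abs} this condition has the same truth value in all of the models containing the code.

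If $z\in2^\omega\cap V_{\omega_2}$, then the sets $\{w\in W_i:z\notin[w]\}$ form an element of $\prod_i\cI_i$. By Theorems~\ref{GK} and~\ref{dualpres} there is $g\in V\cap\prod_iW_i$ such that $z\in[g(i)]$ for infinitely many $i$. So the null sets coded in $V$ cover the reals and $\cov(\cN)=\aleph_1$. Hence (2) implies (1) by Lemma~\ref{easy}.

Suppose that $\cK$ is not foliated and that $\aleph_1$ Borel null sets are given. If some member of $\cK$ is not null there is nothing to prove. Otherwise $\cD(\cK)$ is an analytic set of singular measures which is not small, and so it is the range of a continuous map of the kind considered. This map is used at some stage after the codes of all the given null sets have appeared. The generic point $x$ added at that stage yields a measure $\kappa_x\in\cD(\cK)$ which vanishes on all of them. A member of $\cK$ carrying $\kappa_x$ is not covered by countably many of them.
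\end{proof}

\begin{corol}\label{equiv}
The following are equivalent for an analytic family $\cK$, interpreted in generic extensions by means of its code:
\begin{enumerate}
\item $\cK$ is foliated
\item in every generic extension, Question~\ref{Kom} has a positive answer for $\cK$
\item in every generic extension, fewer than $\non(\cN)$ members of $\cK$ have null union
\item in every generic extension, there are $\cov(\cN)$ null sets such that each member of $\cK$ is covered by countably many of them.
\end{enumerate}
\end{corol}
\begin{proof}
Statement (1) is absolute by Corollary~\ref{abs}, so it implies the others by Lemma~\ref{easy}. If it fails, force the Continuum Hypothesis and apply Theorem~\ref{A} or Theorem~\ref{B}.
\end{proof}

Combining Theorems~\ref{ex} and~\ref{A} gives the geometric statements in the introduction. Lines, planes, circles and spheres all fall under Theorem~\ref{ex}(1). The known separations for Hausdorff capacity \cite{SS,ES} follow as well. Recall that $H^r(A)$ is the infimum of $\sum_j\operatorname{diam}(A_j)^r$ over countable covers of $A$.

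\begin{corol}
Let $0<r<d$. In the model of Theorem~\ref{A} some subset of $\RR^d$ of size $\aleph_1$ has positive $r$-Hausdorff capacity. In the model of Theorem~\ref{B}, $\RR^d$ is not covered by $\aleph_1$ sets of $r$-Hausdorff capacity zero.
\end{corol}
\begin{proof}
It may be assumed that $r=d-1/m$ for some integer $m\geq2$. Let $n=dm$ and $\Gamma=\{(t,t^2,\dots,t^n):0<t<1\}$. If $A\subseteq\RR^n$ has diameter $\delta\leq1$ then $A+\Gamma$ has outer measure $O(\delta^{n-1})$. Hence $A+\Gamma$ is null whenever $H^{n-1}(A)=0$.

Define $\iota:[0,1)^n\to[0,1)^d$ by interleaving the binary digits of $m$ coordinates at a time, and extend it periodically to $\RR^n$. In each period, the preimage of a dyadic cube of side $2^{-mk}$ is a cube of side $2^{-k}$. Since $mr=n-1$, it follows that $\iota^{-1}(B)+\Gamma$ is null whenever $H^r(B)=0$. Both assertions now follow because the translates of $\Gamma$ are not foliated.
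\end{proof}

Finally, let $\Gamma$ be a random non-empty compact subset of a compact metric space $X$ which contains any given point with probability $0$. For open $U$ let $c(U)$ be the probability that $\Gamma$ meets $U$, and extend $c$ to all sets by outer regularity. By Choquet's theorem \cite{Ch}, every normalized capacity on $X$ which is alternating of infinite order and vanishes on points arises in this way. Let $Y$ be the space of non-empty compact subsets of $X$ and let $\lambda$ be the distribution of $\Gamma$, which is atomless. Put $K_x=\{L\in Y:x\in L\}$.

\begin{corol}\label{cap}
If $\{K_x:x\in X\}$ is foliated then every set of size less than $\non(\cN)$ has capacity zero. Otherwise, some set of size $\aleph_1$ has positive capacity in the model of Theorem~\ref{A}, and $X$ is not covered by $\aleph_1$ sets of capacity zero in the model of Theorem~\ref{B}.
\end{corol}
\begin{proof}
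It suffices to check that $c(A)=0$ if and only if $\bigcup_{x\in A}K_x$ is null. One direction is immediate. If the union is null, then for each $\delta>0$ there is a compact subset of $Y$ of measure greater than $1-\delta$ all of whose members miss $A$. The union of these members is compact, and its complement is an open set containing $A$ of capacity less than $\delta$.
\end{proof}

This argument depends on the representation of $c$ by a random set, so it does not apply to capacities which are only strongly subadditive.

\begin{quest}
Suppose that $c$ is a strongly subadditive capacity and that, in some generic extension, a set of size less than $\non(\cN)$ has positive capacity. Must a set of size $\aleph_1$ have positive capacity in the model of Theorem~\ref{A}?
\end{quest}

\begin{thebibliography}{99}
\bibitem{BJ} T. Bartoszy\'nski and H. Judah, {\em Set Theory: On the Structure of the Real Line}, A K Peters, 1995.
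\bibitem{Ch} G. Choquet, {\em Theory of capacities}, Ann. Inst. Fourier {\bf 5} (1954), 131--295.
\bibitem{ES} M. Elekes and J. Stepr\=ans, {\em Set-theoretical problems concerning Hausdorff measures}, Proc. Amer. Math. Soc. {\bf 147} (2019); arXiv:1508.02053.
\bibitem{Fu} B. Fuglede, {\em Extremal length and functional completion}, Acta Math. {\bf 98} (1957), 171--219.
\bibitem{GK} M. Goldstern and J. Kellner, {\em New reals: can live with them, can live without them}, Math. Log. Quart. {\bf 52} (2006); arXiv:math/0505471.
\bibitem{Go1} T. Goto, {\em Cardinal invariants associated with Hausdorff measures}, arXiv:2112.07952.
\bibitem{Go2} T. Goto, {\em The cardinal invariants of the $s$-dimensional Hausdorff null ideal are independent of $s$}, arXiv:2611.29506.
\bibitem{Ke} A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{Ob} D. M. Oberlin, {\em A convolution property of the Cantor--Lebesgue measure}, Colloq. Math. {\bf 47} (1982), 113--117.
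\bibitem{OD} R. O'Donnell, {\em Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{Pa} J. Pawlikowski, {\em Laver's forcing and outer measure}, Contemp. Math. {\bf 192}, Amer. Math. Soc., 71--76.
\bibitem{Sh} S. Shelah, {\em Proper and Improper Forcing}, second edition, Springer, 1998.
\bibitem{SS} S. Shelah and J. Stepr\=ans, {\em Comparing the uniformity invariants of null sets for different measures}, Adv. Math. {\bf 192} (2005); arXiv:math/0405092.
\bibitem{St1} J. Stepr\=ans, {\em Cardinal invariants associated with Hausdorff capacities}, Contemp. Math. {\bf 192}, Amer. Math. Soc., 157--184.
\bibitem{St2} J. Stepr\=ans, {\em Geometric cardinal invariants, maximal functions and a measure theoretic pigeonhole principle}, Bull. Symbolic Logic {\bf 11} (2005), 517--525.
\bibitem{Za} J. Zapletal, {\em Forcing Idealized}, Cambridge University Press, 2008.
\end{thebibliography}
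\end{document}
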